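\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\ord}{\mathit{ord}}
\newcommand{\ssg}{\mathit{ss}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}

\title{The $p$-divisible groups of curves of genus four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which principally polarized $p$-divisible groups come, up to isomorphism, from Jacobians of smooth curves. In every characteristic, we prove that all but finitely many non-supersingular groups of dimension $4$ do. Equivalently, the open Torelli locus meets all but finitely many central leaves of positive dimension in $\cA_4$. Exceptions exist when $p=2$; for odd $p$ they are confined to a single Newton polygon. The result extends to every genus by adding ordinary factors.

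\noindent
MSC20: primary 11G20, 14H10, 14H40, 14L05; secondary 11G10, 14K10.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. In this paper every $p$-divisible group carries a principal polarization, unless stated otherwise, and isomorphisms and direct sums respect it. A $p$-divisible group $X$ of dimension $g$ \emph{occurs on $\cM_g$} if $X\cong \Jac(C)[p^\infty]$ for a smooth curve $C$ over $k$. The abelian varieties with $p$-divisible group $X$ form the \emph{central leaf} $\cC(X)\subset\cA_g$ of Oort \cite{Oort04}, so the question is which leaves meet the open Torelli locus.

This question refines the better known ones about Newton polygons and Ekedahl--Oort types; see \cite{PriesSurvey} for an overview. Genus $4$ is the first case in which the Torelli locus is not dense. There, all Newton polygons occur: the supersingular case is due to Kudo, Harashita and Senda \cite{KHS}, and the list was completed by Pries \cite{Pries}. For Ekedahl--Oort types, see \cite{FvdG}, \cite{Pries09} and \cite{Zhou}. These invariants take finitely many values, whereas $p$-divisible groups have moduli. Five of the seven non-supersingular Newton polygons of dimension $4$ are shared by infinitely many groups.

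Write $\ord$ and $\ssg$ for the groups of an ordinary and a supersingular elliptic curve. The main result answers the question for non-supersingular groups of dimension $4$, up to a finite set.

\begin{theorem}[See Theorem~\ref{Tmain}]\label{Tintro}
For every prime $p$, all but finitely many non-supersingular $p$-divisible groups of dimension $4$ occur on $\cM_4$. If $X$ is an exception, then either its slopes are $1/3$, $1/2$, $2/3$, or $p=2$ and $X\cong \ord\oplus\ssg\oplus G$ with $G$ supersingular of dimension $2$.
\end{theorem}

Exceptions of both kinds exist when $p=2$ (Example~\ref{Eexceptions}), so the finite set cannot be dropped from the statement. We do not determine this set, and we do not know whether it is empty for odd $p$.

The second result concerns curves of arbitrary genus. It is a version for isomorphism classes of the theorem of \cite{Pries} that all Newton polygons of $p$-rank at least $g-4$ occur.

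\begin{theorem}[See Theorems~\ref{Tlarge} and~\ref{Tgenus}]
Let $g\geq 4$. If $p$ is odd, then every $p$-divisible group of dimension $g$ and $p$-rank at least $g-3$ occurs on $\cM_g$. For every $p$, all but finitely many groups $X\oplus\ord^{g-4}$, with $X$ non-supersingular of dimension $4$, occur on $\cM_g$.
\end{theorem}

The basic tool is a dimension count in $\cA_g$, as in \cite[Proposition~3.1]{Pries}. For example, let $X=\ord\oplus Y$, where $Y$ has dimension $3$ and slopes $1/3$, $2/3$. The leaf $\cC(X)$ has dimension $6$, and it contains products of an elliptic curve and a threefold. These lie on the Torelli divisor, which therefore meets $\cC(X)$ in dimension at least $5$. The products only fill dimension $3$, so $X$ occurs.

This argument handles almost all groups of positive $p$-rank, but it breaks down in $p$-rank $0$. There, a non-supersingular leaf either contains no product, or contains a divisor of products. Two more ingredients are needed. First, we move the leaf in a family indexed by a complete curve of isogenies. The Torelli divisor is ample, so it meets the family, and it meets almost every member unless it contains one. Second, we prove that it does not contain the relevant leaves, using the fact that its equation has weight $8$.

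\section{Notation and background}

Whether a leaf meets the open Torelli locus is unchanged by enlarging $k$, so we assume that $k$ is uncountable. The spaces $\cA_g$ and $\cM_g$ are coarse moduli spaces over $k$. They are quotients of smooth varieties by finite groups. Hence each component of an intersection of two irreducible subvarieties has codimension at most the sum of their codimensions.

\subsection{The Torelli locus}

Let $\cM_g^{ct}$ be the moduli space of curves of compact type. The Torelli morphism $\tau\colon\cM_g^{ct}\to\cA_g$ is proper. Let $T_g$ be its image, and let $P_g\subset\cA_g$ be the closed locus of products of principally polarized abelian varieties of smaller dimension. Then $\tau$ maps $\cM_g$ homeomorphically onto $T_g^\circ=T_g\setminus P_g$. By \cite{OU}, $T_g=\cA_g$ for $g\leq3$, and so $P_4\subset T_4$.

Let $\lambda$ be the determinant of the Hodge bundle; it is ample. Over $\mathbb C$, the divisor $T_4$ is the zero locus of the Schottky form $F$, which has weight $8$ \cite{Igusa}. Scale $F$ to have coprime integral Fourier coefficients. By the $q$-expansion principle \cite{FC}, it is a section of $\lambda^8$ over $\ZZ$ whose divisor is flat over $\ZZ$. The image of $\tau$ over $\ZZ$ is closed and irreducible, with the same generic fiber. So $T_4$ is the zero locus of $F$ in every characteristic. In particular, $T_4$ meets every complete curve in $\cA_4$.

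\subsection{Central leaves}

A group of $p$-rank $f$ is the sum of $\ord^f$ and a unique group of $p$-rank $0$. We also write $\ord$ and $\ssg$ for the corresponding Newton polygons. For $d=3,4$, let $\nu_d$ be the Newton polygon of dimension $d$ with slopes $1/d$ and $(d-1)/d$. Let $\cA_g[\xi]$ be the locus with Newton polygon exactly $\xi$. We use the following facts.

\begin{enumerate}
\item[(L1)] If $X$ has Newton polygon $\xi$, then $\cC(X)$ is non-empty and closed in $\cA_g[\xi]$. If $\beta_1\geq\dots\geq\beta_g$ are the $g$ largest slopes, then $\cC(X)$ has pure dimension
\[c(X)=\sum_{i=1}^g (g+1-i)(2\beta_i-1)\]
\cite{Oort04}, \cite{Oort09}. If $\xi$ is not supersingular, then $\cC(X)$ and $\cA_g[\xi]$ are irreducible \cite{CO}.

\item[(L2)] The closure of $\cC(X)$ is a union of leaves. Indeed, a point $x$ lies in the closure exactly when $X$ is a geometric fiber of the universal deformation of $x$. By the Serre--Tate theorem, this depends only on the $p$-divisible group of $x$.

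\item[(L3)] A non-supersingular leaf has Zariski dense $\ell$-adic monodromy in $\mathrm{Sp}_{2g}$ \cite{Chai05}. So its geometric generic fiber is simple. Since $k$ is uncountable, the leaf contains a simple abelian variety.

\item[(L4)] Let $\xi$ be non-supersingular. By \cite[Theorem~5.3]{Oort04}, there are irreducible varieties $B$ and $I$ and a finite surjective morphism
\[\Phi\colon B\times I\longrightarrow\cA_g[\xi]\]
such that the sets $\Phi(B\times\{u\})$ are the central leaves and the sets $\Phi(\{b\}\times I)$ are the isogeny leaves. Isogeny leaves are complete and consist of isogenous abelian varieties; in particular, $I$ is complete.
\end{enumerate}

For the polygons $\nu_3$, $\nu_3\oplus\ssg$ and $\nu_4$, the leaves have dimensions $2$, $3$ and $5$, and the Newton strata have dimensions $3$, $5$ and $6$. The $p$-rank $0$ locus of $\cA_g$ is complete; see \cite{FvdG}.

\subsection{Ekedahl--Oort strata}\label{SEO}

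The Ekedahl--Oort strata $Z_\mu\subset\cA_g$ are indexed by sequences $\mu=[\mu_1>\dots>\mu_a]$ with $g\geq\mu_1$ and $\mu_a\geq1$. The stratum $Z_\mu$ is quasi-affine of codimension $\sum\mu_i$. Its points have $a$-number $a$ and $p$-rank $g-\mu_1$. If the Young diagram of $\mu'$ contains that of $\mu$, then $Z_{\mu'}\subset\overline{Z}_\mu$. See \cite{Oort01} and \cite{EvdG}. Each leaf lies in one stratum, so a leaf contains no complete curve.

Let $g=4$. The stratum $Z_{[4,2]}$ is irreducible \cite[Theorem~11.5]{EvdG}. The leaf of the minimal group with polygon $\nu_4$ is an Ekedahl--Oort stratum \cite{Oort05}. It has dimension $5$ and $p$-rank $0$, so it equals $Z_{[4,1]}$.

\subsection{Moret-Bailly families}\label{SMB}

There is a superspecial $p$-divisible group $G_*$ of dimension $2$ with a non-principal polarization whose kernel is $\alpha_p^2$. Its quotients $G_s$ by the subgroups $\alpha_p\subset\alpha_p^2$, for $s\in\PP^1$, are principally polarized. They form a family on which $\lambda$ has degree $p-1$ \cite{MB}. Every supersingular group of dimension $2$ is isomorphic to some $G_s$, and $G_s\cong\ssg^2$ exactly when $s\in\PP^1(\FF_{p^2})$. The automorphisms of the polarized group $G_*$ act on $\PP^1$ through the full group $\mathrm{SL}_2(\FF_{p^2})$; see \cite{YY}. Hence each non-superspecial group appears for at least $p^4-p^2$ values of $s$.

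Let $A$ be a superspecial principally polarized abelian variety of dimension $g\geq2$. Then $A[p^\infty]\cong\ssg^g$ \cite[Section~6.1]{LO}. Choose an isogeny $A_*\to A$ which induces $G_*\oplus\ssg^{g-2}\to\ssg^g$. The quotients $A_s$ of $A_*$ form a family over $\PP^1$ which contains $A$, with $\deg\lambda=p-1$ and
\[A_s[p^\infty]\cong G_s\oplus\ssg^{g-2}.\]

\begin{lemma}\label{Lindec}
If $A\notin P_g$, then $A_s\notin P_g$ for all $s\notin\PP^1(\FF_{p^2})$.
\end{lemma}

\begin{proof}
Suppose that $A_s$ has a Rosati-symmetric idempotent $e\neq0,1$. The covariant Dieudonn\'e modules satisfy $M_*\subset M_s\subset M_*^\vee$, with each step of length $1$. The lattice $M_*+eM_*$ is superspecial and is contained in $M_s$, which is not superspecial. So $e$ preserves $M_*$, and by symmetry it preserves $M_*^\vee$.

Thus $e$ induces an idempotent of the plane $M_*^\vee/M_*$ that is defined over $\FF_{p^2}$. It preserves the line $M_s/M_*$, which is not defined over $\FF_{p^2}$. An idempotent of rank $1$ preserves only its kernel and image, so $e$ acts on the plane as $0$ or $1$. It then preserves every line and defines a symmetric idempotent of $A$. So $A\in P_g$.
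\end{proof}

\section{Intersecting leaves with the Torelli locus}

\subsection{Adding an ordinary factor}

For $X$ of dimension $g\geq3$, let $\cM_g[X]=\cM_g\cap\tau^{-1}(\cC(X))$ and
\[e(X)=c(X)-(g-2)(g-3)/2.\]
Every component of $\cC(X)\cap T_g$ has dimension at least $e(X)$. The next statement adapts \cite[Theorem~6.4]{PriesSurvey} to leaves. Counting in $\cA_{g+1}$, as in \cite{Pries}, allows an excess of one dimension.

\begin{proposition}\label{Pord}
Let $\epsilon\in\{0,1\}$. If $\cM_g[X]$ has a component of dimension at most $e(X)+\epsilon$, then $\cM_{g+1}[X\oplus\ord]$ has a component of dimension at most $e(X\oplus\ord)+\epsilon$.
\end{proposition}

\begin{proof}
Put $X^+=X\oplus\ord$. By (L1), $c(X^+)=c(X)+g+1$, so $e(X^+)=e(X)+3$. Let $R$ be the given component, and choose a curve $C\in R$ lying on no other component. Let $E$ be an ordinary elliptic curve. Let $Z$ be a component of $\cC(X^+)\cap T_{g+1}$ through $z=E\times\Jac(C)$. Then $\dim Z\geq e(X)+3$.

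The product maps $\cA_i\times\cA_{g+1-i}\to\cA_{g+1}$ are finite, and $\Jac(C)$ is indecomposable. So a point of $P_{g+1}$ near $z$ has the form $E'\times A'$, with $E'$ ordinary and $A'$ near $\Jac(C)$. If this point lies on $Z$, then $A'$ is a Jacobian with group $X$, so $A'\in\tau(R)$. Hence $Z\cap P_{g+1}$ has dimension at most $\dim R+1\leq e(X)+2$ at $z$. Therefore $Z$ meets $T_{g+1}^\circ$, and it gives a component of $\cM_{g+1}[X^+]$.

Let $\widetilde Z$ be the closure of this component in $\tau^{-1}(Z)$. Since $\tau$ is proper, $\widetilde Z$ contains a point over $z$, which is the union of $C$ and $E$ at a node. The singular curves form a divisor in $\widetilde Z$. Near this point, such a curve is determined by a curve in $R$, a point on that curve, and an elliptic curve. So $\dim Z-1\leq\dim R+2$, which is the required bound.
\end{proof}

\subsection{Leaves that are not contained in $T_4$}

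\begin{proposition}\label{Pssp}
For every $p$, some superspecial point of $\cA_4$ does not lie on $T_4$.
\end{proposition}

\begin{proof}
Suppose that $F$ vanishes at every superspecial point.

First let $p\geq11$; we use the standard comparison of the weight of a modular form with that of the Hasse invariant. Fix $d\geq3$ prime to $p$. Consider the principally polarized quotients $(E_1\times\dots\times E_4)/H$, where the $E_i$ are elliptic curves and $H$ is a maximal isotropic subgroup of the $d$-torsion. If all the $E_i$ are supersingular, then the quotient is superspecial and $F$ vanishes on it.

Let one $E_i$ vary over a connected modular curve of full level $d$, with the other curves and $H$ fixed. Then $F$ pulls back to a modular form of weight $8$ that is holomorphic at the cusps. If this form is not zero, then it has $8\deg\omega$ zeros, where $\omega$ is the Hodge bundle of the compactified modular curve. There are $(p-1)\deg\omega$ supersingular points, and $p-1>8$. So the form is zero as soon as it vanishes at the supersingular points.

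Apply this to $E_1,\dots,E_4$ in turn. It follows that $F$ vanishes on all the quotients above, for all $d$. They include the prime-to-$p$ Hecke orbit of an ordinary point, which is dense in $\cA_4$ \cite{Chai95}. This is a contradiction.

Now let $p\leq7$. Let $m_g=\sum 1/|\Aut A|$, summed over the superspecial points $A\in\cA_g$. The mass formula (see \cite[Theorem~3.1]{Yu}) states that
\[m_g=\prod_{i=1}^g\frac{|\zeta(1-2i)|}{2}\,\bigl(p^i+(-1)^i\bigr).\]
Let $n_g$ be the same sum over the indecomposable points. Decomposition into indecomposable factors is unique, so $1+\sum m_gt^g=\exp(\sum n_gt^g)$. Thus
\[n_4=m_4-m_1m_3-\tfrac12m_2^2+m_1^2m_2-\tfrac14m_1^4.\]
The values are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc|c}
p&m_1&m_2&m_3&m_4&n_4\\ \hline
2&1/24&1/1152&1/82944&17/39813120&1/(2^{13}\cdot3^4\cdot5)\\
3&1/12&1/288&13/72576&533/17418240&1/(2^{10}\cdot3^2\cdot5)\\
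5&1/6&13/720&403/90720&126139/21772800&539/(2^8\cdot3^4\cdot5)\\
7&1/4&5/96&95/2688&22819/129024&173/2^{10}
\end{array}
\]

By assumption, every point contributing to $n_4$ is the Jacobian of a smooth curve $C$. By the Torelli theorem, its automorphism group has order $|\Aut C|$ or $2|\Aut C|$. Let $\Gamma\subset\Aut C$ be an $\ell$-group with $\ell\neq p$. The Riemann--Hurwitz formula reads
\[6=|\Gamma|\Bigl(2h-2+\sum_j(1-1/r_j)\Bigr),\]
where the $r_j$ are powers of $\ell$. The least positive value of the second factor is $1/8$ for $\ell=2$, attained at $(2,4,8)$. It is $2/9$ for $\ell=3$, attained at $(3,3,9)$. So $|\Gamma|\leq2^5$ and $|\Gamma|\leq3^3$, respectively. Hence the denominator of $n_4$ is not divisible by $2^7$ when $p$ is odd, and is not divisible by $3^4$ when $p=2$. This contradicts the table.
\end{proof}

\begin{lemma}\label{Lline}
If $G$ is supersingular of dimension $2$, then $\cC(G\oplus\ssg^2)\not\subset T_4$.
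\end{lemma}

\begin{proof}
By Proposition~\ref{Pssp}, there is a superspecial point $A\notin T_4$. This settles the case $G\cong\ssg^2$. For other $G$, use the family $A_s$ of Section~\ref{SMB}. The form $F$ is not identically zero on it, so $F$ has at most $8(p-1)$ zeros there. But $G_s\cong G$ for at least $p^4-p^2>8(p-1)$ values of $s$.
\end{proof}

\begin{proposition}\label{Pnot}
The leaf $\cC(X)$ is not contained in $T_4$ in either of these cases:
\begin{enumerate}
\item $X=\ord\oplus\ssg\oplus G$, with $G$ supersingular of dimension $2$;
\item $X=\ssg\oplus Y$, where $Y$ has Newton polygon $\nu_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (L2) and Lemma~\ref{Lline}, it suffices to find a point in the closure of $\cC(X)$ with group $G\oplus\ssg^2$, for some supersingular $G$.

In case (1), take a product of an ordinary elliptic curve and a threefold with group $\ssg\oplus G$, and specialize the elliptic curve to a supersingular one.

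In case (2), the closure of $\cC(Y)$ is a complete surface in $\cA_3$. By the bound of Diaz, proved in all characteristics by Looijenga \cite{Loo}, $\cM_3$ contains no complete surface. So this closure contains a product of an elliptic curve and an abelian surface. Both factors have $p$-rank $0$, so both are supersingular. Taking the product with a fixed supersingular elliptic curve gives the required point.
\end{proof}

\subsection{Complete families of leaves}

Fix a non-supersingular Newton polygon $\xi$ of dimension $4$, and let $\Phi\colon B\times I\to\cA_4[\xi]$ be as in (L4). Call $u\in I$ \emph{good} if the leaf $\Phi(B\times\{u\})$ meets $T_4^\circ$. The good points form a constructible set, namely the projection of $\Phi^{-1}(T_4^\circ)$. If infinitely many points are not good, then some curve in $I$ has only finitely many good points. We obtain the following criterion.
\begin{equation}\label{Ecrit}
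\parbox{0.85\textwidth}{If the general point of every closed irreducible curve $\gamma\subset I$ is good, then all but finitely many groups with Newton polygon $\xi$ occur on $\cM_4$.}
\end{equation}

\begin{proposition}\label{Pcurve}
Let $\gamma\subset I$ be a closed irreducible curve. Suppose that none of the leaves indexed by $\gamma$ is contained in $T_4$. Then the general point of $\gamma$ is good.
\end{proposition}

\begin{proof}
By (L3), we can choose $b\in B$ so that the isogeny leaf $\Phi(\{b\}\times I)$ consists of simple abelian varieties. The curve $\Phi(\{b\}\times\gamma)$ is complete, so it meets $T_4$, say at $\Phi(b,u)$. This point is simple and so lies in $T_4^\circ$.

Let $Z$ be a component of $\Phi^{-1}(T_4)\cap(B\times\gamma)$ through $(b,u)$. It has codimension at most $1$ in $B\times\gamma$. By hypothesis, $Z\neq B\times\{u\}$, so $Z$ dominates $\gamma$. Its non-empty open subset $Z\cap\Phi^{-1}(T_4^\circ)$ also dominates $\gamma$.
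\end{proof}

\section{Applications}

\subsection{Groups of large $p$-rank}

\begin{theorem}\label{Tlarge}
Let $g\geq3$ and $X=Y\oplus\ord^{g-3}$, where $Y$ has dimension $3$. If $p=2$, assume that $Y$ is not of the form $\ssg\oplus G$ with $G$ supersingular. Then $X$ occurs on $\cM_g$, and $\cM_g[X]$ has a component of dimension $e(X)$.
\end{theorem}

\begin{proof}
We first show that $\cC(Y)\not\subset P_3$. If $Y$ is not supersingular, this follows from (L3). If $Y$ is not a direct sum, it is clear. In the remaining case, $Y\cong\ssg\oplus G$ with $G$ supersingular, and $p$ is odd. There is a superspecial smooth curve of genus $3$ in every odd characteristic \cite[Theorem~5.12]{Oort91}. Its Jacobian settles the case $G\cong\ssg^2$, and Lemma~\ref{Lindec} settles the others.

Since $T_3^\circ=\cA_3\setminus P_3$ is open, $\cM_3[Y]$ is non-empty of dimension $c(Y)=e(Y)$. Now apply Proposition~\ref{Pord} repeatedly with $\epsilon=0$.
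\end{proof}

\subsection{Groups of dimension $4$ and $p$-rank $0$}

The non-supersingular Newton polygons of dimension $4$ and $p$-rank $0$ are $\nu_3\oplus\ssg$ and $\nu_4$. In this subsection, let $\xi=\nu_3\oplus\ssg$, and let $\Phi\colon B\times I\to\cA_4[\xi]$ be as in (L4), so that $\dim B=3$. A group with Newton polygon $\xi$ is \emph{split} if it has the form $\ssg\oplus Y$. We use the same word for its leaf and for the corresponding points of $I$.

\begin{lemma}\label{Lsplit}
A group with Newton polygon $\xi$ is split if and only if its $a$-number is at least $2$. Every closed curve in $I$ contains a split point.
\end{lemma}

\begin{proof}
Let $U\subset\cA_4[\xi]$ be the locus with $a$-number at least $2$. Split leaves lie in $U$, since the $a$-number is additive. The stratum $Z_{[4,1]}$ has Newton polygon $\nu_4$. Every other stratum with $p$-rank $0$ and $a$-number at least $2$ lies in $\overline Z_{[4,2]}$. So $U\subset\overline Z_{[4,2]}$, which is irreducible of dimension $4$.

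An isogeny leaf $\delta\subset\cA_3[\nu_3]$ is a complete curve. If $E$ is a supersingular elliptic curve, then $E\times\delta$ is a complete curve in $\cA_4[\xi]$, and all of its points have split groups. Choose a complete irreducible curve in $\Phi^{-1}(E\times\delta)$. Leaves contain no complete curves, so it projects onto a curve $\gamma_0\subset I$, all of whose points are split. The set $S=\Phi(B\times\gamma_0)$ has dimension $4$, is closed in $\cA_4[\xi]$, and is contained in $U$. So $S$ is dense in $\overline Z_{[4,2]}$, and $U=S$. This proves the first claim.

If $\gamma\subset I$ is a closed curve and $b\in B$, then the complete curve $\Phi(\{b\}\times\gamma)$ is not contained in the quasi-affine stratum $Z_{[4]}$. So it meets $U$.
\end{proof}

\begin{theorem}\label{Tthird}
All but finitely many $p$-divisible groups with Newton polygon $\nu_3\oplus\ssg$ occur on $\cM_4$.
\end{theorem}

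\begin{proof}
We check \eqref{Ecrit}. Let $\gamma\subset I$ be a closed irreducible curve. If all of its points are split, apply Propositions~\ref{Pnot}(2) and~\ref{Pcurve}.

Otherwise, by Lemma~\ref{Lsplit} and semicontinuity, the general point of $\gamma$ has $a$-number $1$, and some $u\in\gamma$ is split. The leaf of $u$ contains a product, so $\Phi(b,u)\in P_4\subset T_4$ for some $b$. Let $Z$ be a component of $\Phi^{-1}(T_4)\cap(B\times\gamma)$ through $(b,u)$. It has codimension at most $1$, and $Z\neq B\times\{u\}$ by Proposition~\ref{Pnot}(2). So $Z$ dominates $\gamma$. An abelian variety with $p$-rank $0$ and $a$-number $1$ is not a product. Thus the general point of $\gamma$ is good.
\end{proof}

\begin{theorem}\label{Tquarter}
Every $p$-divisible group with Newton polygon $\nu_4$ occurs on $\cM_4$.
\end{theorem}

\begin{proof}
Let $X$ be such a group, and let $\overline\cC$ be the closure of $\cC(X)$. It has dimension $5$. We claim that $D=\overline\cC\cap\cA_4[\xi]$ is non-empty.

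Let $H$ be the minimal group with polygon $\nu_4$. The closure of its leaf $Z_{[4,1]}$ contains $Z_{[4,2]}$, which meets $\cA_4[\xi]$ by the proof of Lemma~\ref{Lsplit}. So there is a principally polarized abelian scheme over a discrete valuation ring containing $k$ whose geometric generic fiber has group $H$ and whose special fiber has polygon $\xi$. There is a quasi-isogeny between $X$ and $H$ respecting the polarizations. Hence the geometric generic fiber is isogenous to a principally polarized abelian variety with group $X$. After a finite extension, the latter has good reduction, and its reduction is isogenous to the original special fiber. This reduction is a point of $D$, proving the claim.

By (L1), $\overline\cC\setminus\cC(X)$ is the locus in $\overline\cC$ where the Newton polygon is $\xi$ or supersingular. By purity \cite[Theorem~4.1]{dJO}, it has pure dimension $4$. So $\dim D=4$. By (L2), $D$ is a union of leaves. Therefore $\Phi^{-1}(D)=B\times\Gamma$ for a closed subset $\Gamma\subset I$ of dimension $1$. In particular, $D$ contains a complete curve, and so it contains a point $x\in T_4$.

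Let $Z$ be a component of $\overline\cC\cap T_4$ through $x$; then $\dim Z\geq4$. Suppose that $Z$ does not meet $\cC(X)$. Then $Z\cap\cA_4[\xi]$ is a closed subset of $D$ of dimension $4$. So it contains $\Phi(B\times\gamma)$ for some curve $\gamma\subset\Gamma$. By Lemma~\ref{Lsplit}, $T_4$ contains a split leaf, contrary to Proposition~\ref{Pnot}(2).

Hence $T_4$ meets $\cC(X)$. An abelian variety with Newton polygon $\nu_4$ is simple, so any point of this intersection lies in $T_4^\circ$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{Tmain}
For every prime $p$, all but finitely many non-supersingular $p$-divisible groups of dimension $4$ occur on $\cM_4$. If $X$ is an exception, then either $X$ has Newton polygon $\nu_3\oplus\ssg$, or $p=2$ and $X\cong\ord\oplus\ssg\oplus G$ with $G$ supersingular of dimension $2$.
\end{theorem}

\begin{proof}
Theorems~\ref{Tlarge}, \ref{Tthird} and~\ref{Tquarter} give everything except the finiteness when $p=2$ and the Newton polygon is $\ord\oplus\ssg^3$. By \eqref{Ecrit} and Proposition~\ref{Pcurve}, it suffices to show that $T_4$ contains no leaf $\cC(X)$ with this polygon.

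If $X\cong\ord\oplus\ssg\oplus G$, this is Proposition~\ref{Pnot}(1). Otherwise, Theorem~\ref{Tlarge} shows that $\cC(X)\cap T_4^\circ$ has a component of dimension $c(X)-1$. If $\cC(X)$ were contained in $T_4$, this intersection would be open in $\cC(X)$, and so would have pure dimension $c(X)$.
\end{proof}

\begin{theorem}\label{Tgenus}
If $X$ occurs on $\cM_4$, then $X\oplus\ord^{g-4}$ occurs on $\cM_g$ for every $g\geq4$. In particular, this holds for all but finitely many non-supersingular $X$ of dimension $4$.
\end{theorem}

\begin{proof}
Every component of $\cM_4[X]$ has dimension at most $c(X)=e(X)+1$. Apply Proposition~\ref{Pord} repeatedly with $\epsilon=1$, and then use Theorem~\ref{Tmain}.
\end{proof}

\begin{example}\label{Eexceptions}
The following cases show the limits of Theorem~\ref{Tmain}.
\begin{enumerate}
\item Let $p=2$, and let $C$ have genus $4$. If $x$ is a separating function on $C$, then $\mathrm{div}(dx)=2\Theta$ with $\deg\Theta=3$. The exact regular differentials are the forms $f^2dx$ with $f\in H^0(C,\Theta)$; see \cite{SV}. By Clifford's theorem, the $a$-number of $C$ is at most $2$. So $\ord\oplus\ssg^3$ does not occur. Neither does $\ssg\oplus Y$, where $Y$ is the minimal group with polygon $\nu_3$, which has $a$-number $2$. Thus both kinds of exception exist.

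\item Let $p$ be odd. The proof of Theorem~\ref{Tthird} does not rule out that, on finitely many leaves with polygon $\nu_3\oplus\ssg$, the form $F$ vanishes only at products, or nowhere. We know of no such leaf.

\item If $X$ is supersingular of dimension $4$, then $\cC(X)$ is finite and $e(X)=-1$. The method gives no existence statement in this case.
\end{enumerate}
\end{example}

\end{document}
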